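# Prony's problem with a near-linear number of samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a fixed set of $O(nr\log(2r)\log(2nr))$ integer points determines every $n$-variate exponential sum with $r$ terms. No separation or genericity is assumed. This is within two logarithmic factors of the number of parameters. The best previous set, the hyperbolic cross, has about $r\log^{n-1}r$ points for fixed $n$ and superpolynomial size for large $n$. We also show that a univariate exponential sum can be reconstructed under arbitrary noise, with no frequency gap, using $\widetilde O(r)$ samples and $\widetilde O(r)$ operations. The best previous bounds were $\widetilde O(r^2)$ and $\widetilde O(r^5)$.

## 1. Introduction

An *exponential sum with $r$ terms* is a function
$$f(\alpha)=\sum_{j=1}^r c_jx_j^{\alpha}\qquad(\alpha\in\mathbb Z^n)$$
with distinct nodes $x_j\in(\mathbb C^*)^n$ and coefficients $c_j\in\mathbb C^*$. For $n=1$, Prony's method recovers $f$ from $2r$ exact values. Kunis, Römer and von der Ohe [KRO] show that many decomposition problems reduce to the multivariate version. We determine, up to logarithms, how many values are needed in several variables, and how many are needed in one variable with noise.

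### Exact recovery in several variables

Call $A\subset\mathbb Z^n$ *$r$-interpolating* if no nonzero exponential sum with at most $r$ terms vanishes on $A$. Equivalently, the monomials with exponents in $A$ interpolate arbitrary data at any $r$ nodes. A $2r$-interpolating set determines every sum with at most $r$ terms.

The best construction I know of in the literature is the hyperbolic cross
$$\Gamma_r=\Big\{\alpha\in\mathbb N^n:\ \prod_l(\alpha_l+1)\le r\Big\}.$$
Its use goes back to [CDGK, DG]. Sauer [Sa] proved that it is $r$-interpolating and is minimal among degree-reducing monomial sets. Diederichs, Kolountzakis and Papageorgiou [DKP] deduced that $O_n(r\log^{n-1}r)$ predetermined Fourier coefficients determine every $r$-atomic measure on the torus. They asked whether a number close to the number of degrees of freedom suffices. Since $|\Gamma_r|\ge\binom{n}{\lfloor\log_2r\rfloor}$, the cross is not of polynomial size in $n$ and $r$.

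**Theorem 1.** *For all $n,r\ge1$ there is a set $A\subset\mathbb N^n$ with*
$$|A|\le C\,nr\log(2r)\log(2nr)$$
*such that any two exponential sums with at most $r$ terms that agree on $A$ are equal. Here $C$ is an absolute constant. Every set with this property has at least $(n+1)r$ elements.*

This improves the exponent of the logarithm for every fixed $n\ge4$, and it is nearly optimal uniformly in $n$.

### Noisy recovery without a frequency gap

Let $g(t)=\sum_{j=1}^rc_je^{i\lambda_jt}$ with arbitrary $\lambda_j\in[-F,F]$. Chen, Kane, Price and Song [CKPS] gave the first polynomial-time algorithm that approximates $g$ in $L^2[-1,1]$ from noisy values with no gap assumption. Later bounds are as follows, where $\widetilde O$ hides polylogarithmic factors in $r$, $F$ and the inverse accuracy.

| Source | Samples | Time |
|---|---|---|
| Song, Sun, Weinstein, Zhang [SSWZ] | $\widetilde O(r^4)$ | polynomial |
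| Cai, Chen, Shao, Wang [CCSW] | $\widetilde O(r^2)$ | information-theoretic only |
| [CCSW] with Zhang [Zh] | $\widetilde O(r^3)$ | polynomial |
| Cai, Chen, Shao [CCS] | $\widetilde O(r^2)$ | $\widetilde O(r^5)$ |
| This paper | $\widetilde O(r)$ | $\widetilde O(r)$ |

We treat a larger class. Say that $f\in\mathbb C^N$ has *Hankel rank at most $r$* if every matrix $(f(x+y))_{x\in U,y\in V}$, with $U,V\subset\mathbb Z$ and $U+V\subset[1,N]$, has rank at most $r$. This includes all exponential polynomials $\sum_jp_j(a)x_j^a$ with $\sum_j(1+\deg p_j)\le r$. Damping and multiplicities are therefore allowed. We count arithmetic operations at unit cost.

**Theorem 2.** *Let $r\le N$, $N\ge2$ and $0<\delta<1/2$. There is a randomized algorithm that reads $O(r\log^5(N/\delta))$ entries of $y\in\mathbb C^N$ nonadaptively, performs $O(r\log^7(N/\delta))$ operations, and outputs a description of a vector $\tilde f$ with the following property. For each $f$ of Hankel rank at most $r$, with probability at least $0.99$,*
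$$\|\tilde f-f\|_2^2\le C\|y-f\|_2^2+\delta\|f\|_2^2 .$$

The description is a partition into $O(\log N)$ intervals, with a sparse trigonometric polynomial or a short list of values on each.

**Corollary 3.** *Let $g$ be as above and let $y:[-1,1]\to\mathbb C$ be measurable. With $r\log^{O(1)}(r(F+2)/\delta)$ evaluations of $y$ and as many operations, one can compute $\tilde g$ such that, with probability at least $0.9$,*
$$\|\tilde g-g\|_{L^2[-1,1]}^2\le C\|y-g\|_{L^2[-1,1]}^2+\delta\|g\|_{L^2[-1,1]}^2 .$$

### Methods

An $r$-term sum can vanish on all but a $1/r$ fraction of $\mathbb Z^n$. The indicator of a sublattice of index $r$ is an example. For this reason, counting parameters loses a factor of $r$.

We separate the cancellation caused by roots of unity from all other cancellation. Galois conjugation reduces the first kind to a sampling inequality (Sections 2 and 3). We remove the second kind by moving the sample points within residue classes, so that they cut down the dimension of the variety of counterexamples (Section 4).

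Theorem 2 rests on a different fact, proved in Section 5. After smooth windowing, a sequence of Hankel rank $r$ has only $\widetilde O(r)$ non-negligible discrete Fourier coefficients.

Throughout, $c$ and $C$ denote positive absolute constants and $\log$ is the natural logarithm. We write $e(\theta)=e^{2\pi i\theta}$ and $|\theta|_{\mathbb T}=\operatorname{dist}(\theta,\mathbb Z)$.

## 2. A vector-valued sampling inequality

The proof below uses one relative entropy potential across all scales. Burstein, Iosevich and Krause [BIK] used this device to sharpen the restricted isometry bound of Haviv and Regev [HR]. We need a version for values in $\mathbb R^h$, in which $h$ is added to the logarithmic loss instead of multiplying it.

Let $\Omega$ be a finite probability space. Let $\pi$ be a positive probability vector on a finite set $K$, and let $\psi_k:\Omega\to\mathbb R^h$ for $k\in K$. Define $\mathcal C$ to be the closed convex set of probability vectors $p$ on $K$ such that
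$$\sum_kp_k\langle w,\psi_k(\alpha)\rangle^2\le|w|^2\qquad\text{for all }w\in\mathbb R^h,\ \alpha\in\Omega .$$
Put $F_p=\sum_kp_k\psi_k$, so that $|F_p|\le1$ for $p\in\mathcal C$. Write $D(p\|q)=\sum_kp_k\log(p_k/q_k)$.

**Proposition 4.** *Let $\kappa,t\ge1$ and $0<\rho\le1/2$. Let $\alpha_1,\dots,\alpha_m$ be independent samples from $\Omega$. With probability at least $1-2e^{-t}$, every $p\in\mathcal C$ with $D(p\|\pi)\le\kappa$ satisfies*
$$\sum_{i=1}^m|F_p(\alpha_i)|^2\ge\frac m{216}\,\mathbb E|F_p|^2-C_0Q,\qquad Q=\kappa\Big(h+\log\frac1\rho\Big)+\rho m+t,$$
*where $C_0\ge1$ is an absolute constant.*

*Proof.* We use two standard facts.

First, if $q$ minimizes $D(\cdot\|\pi)$ on a closed convex set containing $q'$, then Csiszár's inequality [Cs] gives
$$D(q'\|\pi)\ge D(q'\|q)+D(q\|\pi).\tag{1}$$

Second, $\sum_k(\sqrt{q'_k}-\sqrt{q_k})^2\le D(q'\|q)$. Factor $q'_k-q_k$ as a difference of squares and apply Cauchy–Schwarz. For $q,q'\in\mathcal C$ this gives
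$$|F_{q'}(\alpha)-F_q(\alpha)|^2\le4D(q'\|q).\tag{2}$$

*Step 1: encoding.* Fix points $\beta_1,\dots,\beta_{2m}\in\Omega$. Let $\mathcal N$ be a $\frac14$-net of the ball of radius $2$ in $\mathbb R^h$, with $|\mathcal N|\le17^h$. Put $\lambda_j=2^{-j}$.

Given $p$ as in the statement, we construct vectors $G_j(i)$ such that
$$|G_j(i)-F_p(\beta_i)|\le\lambda_j\qquad(j\ge0,\ i\le2m).$$
Start with $G_0=0$. We maintain a closed convex set containing $p$, initially $\mathcal C$, together with the unique minimizer $q$ of $D(\cdot\|\pi)$ on it.

At level $j\ge1$, repeat the following while some $i$ has $|F_q(\beta_i)-F_p(\beta_i)|>\lambda_j$. Choose $z\in\mathcal N$ so that $p'=p$ satisfies
$$|F_{p'}(\beta_i)-G_{j-1}(i)-\lambda_jz|\le\lambda_j/4 .$$
Add this constraint on $p'$ to the convex set, and update $q$.

From then on, $F_q(\beta_i)$ stays within $\lambda_j/2$ of $F_p(\beta_i)$. So each $i$ is used at most once per level, and the update moves $F_q(\beta_i)$ by more than $\lambda_j/2$. By (1) and (2), it increases $D(q\|\pi)$ by at least $\lambda_j^2/16$.

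When the level ends, set $G_j(i)=F_q(\beta_i)$, and let $S_j$ be the set of pairs $(i,z)$ used. Since $D(q\|\pi)\le D(p\|\pi)$ at all times,
$$\sum_{j\ge1}\lambda_j^2|S_j|\le16\kappa.\tag{3}$$

The *record* $(S_1,\dots,S_j)$ determines $G_1,\dots,G_j$ without further reference to $p$. Put $\gamma=\rho/|\mathcal N|$ and give this record the cost
$$u_j=\sum_{l\le j}\big(|S_l|\log(1/\gamma)+2\rho m+1\big).$$
The sum of $\gamma^{|S|}$ over all $S\subset\{1,\dots,2m\}\times\mathcal N$ is $(1+\gamma)^{2m|\mathcal N|}\le e^{2\rho m}$. Hence the sum of $e^{-u_j}$ over all records of all lengths is at most $\sum_{j\ge1}e^{-j}<1$. Also, (3) implies
$$\sum_{j\ge1}\lambda_j^2(u_j+t)\le C_0Q.\tag{4}$$

*Step 2: a random half.* Let $B_j$ be the set of $i$ for which $j$ is the first index with $|G_j(i)|\ge2\lambda_j$. This set is determined by the record of length $j$. The sets $B_j$ partition $\{i:F_p(\beta_i)\neq0\}$, and
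$$\lambda_j\le|F_p(\beta_i)|\le6\lambda_j\qquad(i\in B_j).$$

Form $I$ by choosing one element from each pair $\{i,m+i\}$, uniformly and independently. For a fixed set $B$ we have $\mathbb Ee^{-|B\cap I|}\le e^{-|B|/3}$, because $(1+e^{-1})/2\le e^{-1/3}$. Thus $|B\cap I|<|B|/3-u$ has probability at most $e^{-u}$.

By a union bound, with probability at least $1-e^{-t}$ all records satisfy $|B_j\cap I|\ge|B_j|/3-u_j-t$. Multiply by $\lambda_j^2$, sum over $j$ and use (4). We obtain, for all admissible $p$ at once,
$$\sum_{i\in I}|F_p(\beta_i)|^2\ge\frac1{108}\sum_{i=1}^{2m}|F_p(\beta_i)|^2-C_0Q.\tag{5}$$

*Step 3: removing the second half.* Now draw the $\beta_i$ independently from $\Omega$. The points indexed by $I$ and the remaining points form two independent samples $(\alpha_i)$ and $(\alpha_i')$.

Suppose the conclusion of the proposition fails for $(\alpha_i)$, and fix a witness $p$. Then $m\,\mathbb E|F_p|^2\ge8$. Since $|F_p|\le1$, Chebyshev's inequality gives
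$$\sum_i|F_p(\alpha_i')|^2\ge\tfrac m2\,\mathbb E|F_p|^2$$
with conditional probability at least $1/2$. In that event (5) fails. The failure probability is therefore at most $2e^{-t}$. ∎

## 3. Torsion nodes

A *torsion point* of $(\mathbb C^*)^n$ is a point whose coordinates are roots of unity. Put
$$\Lambda=n\log(2nr),\qquad R=\lceil\log(2r)\rceil .$$

**Proposition 5.** *There are absolute constants $c_1,C_1>0$ such that for all $n,r,m$ there exist $a_1,\dots,a_m\in\mathbb Z^n$ with the following property. Let $Y$ be any set of $s\le r$ torsion points, and let $E\subset\mathbb C^Y$ be a subspace of dimension $d\ge1$. If*
$$m\ge C_1\Lambda s\,(1+R/d),\tag{6}$$
*then the functional $c\mapsto\sum_{y\in Y}c_yy^{a_i}$ is nonzero on $E$ for at least $c_1md/s$ indices $i$.*

The orders of the torsion points are not restricted.

*Proof. Step 1: separating the nodes.* Let $M$ be a common multiple of the orders of the points of $Y$, and let $u$ be a uniformly random unit modulo $M$. For $y\ne y'$ in $Y$, some coordinate of $y/y'$ has order $q\ge2$. Its $u$-th power is a uniformly random primitive $q$-th root of unity $e(\theta)$.

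Let $0<\eta<1/2$. If $q\le1/\eta$, the event $|\theta|_{\mathbb T}<\eta$ is impossible. Otherwise, by inclusion–exclusion, its probability is at most
$$2\eta+2\tau(q)/\varphi(q)\le2\eta+Cq^{-1/2}\le C\sqrt\eta .$$
Here $\tau$ counts divisors and $\varphi$ is Euler's function. Take $\eta=cr^{-4}$. Then some $u$ avoids this event for all pairs.

Extend the automorphism $\zeta\mapsto\zeta^u$ of the $M$-th cyclotomic field to $\mathbb C$, and apply it to $Y$ and $E$. This changes neither $d$ nor the set of indices being counted. We may therefore assume that any two points of $Y$ are $\eta$-separated in some coordinate.

Let $L=\lceil r/\eta\rceil$, and let $\Omega=\{1,\dots,L\}^n$ with the uniform measure. Summing a geometric series gives $|\mathbb E(y/y')^\alpha|\le1/(2L\eta)\le1/(2r)$ for $y\ne y'$. Hence
$$\mathbb E\Big|\sum_yc_yy^\alpha\Big|^2\ge\tfrac12|c|^2\qquad(c\in\mathbb C^Y).\tag{7}$$

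*Step 2: choosing the points.* Put $\varepsilon=1/72$ and $P=\lceil4nL\sqrt r/\varepsilon\rceil$. For each integer $1\le g\le R$, let $K$ consist of the pairs $(x,z)$ such that:

- $x$ is an $n$-tuple of $P$-th roots of unity;
- $z\in\mathbb Z[i]^g$ has all real coordinates at most $\sqrt r+1$ in absolute value.

Define
$$\psi_{x,z}(\alpha)=\tfrac12x^\alpha z\in\mathbb C^g=\mathbb R^{2g},\qquad\pi_{x,z}\propto e^{-|z|^2}.$$
Apply Proposition 4 with $\kappa=n\log P+3g\le C\Lambda$, with $t=2g+1$, and with $\rho=c/r$ for a sufficiently small $c$. The failure probabilities sum over $g$ to less than $1$. Fix $a_1,\dots,a_m\in\Omega$ for which the conclusion holds for every $g\le R$. This choice does not depend on $Y$ or $E$.

*Step 3: orthonormal families.* Let $g=\min(d,R)$, and let $c^{(1)},\dots,c^{(g)}\in E$ be orthonormal. Put
$$f_l(\alpha)=\sum_yc_y^{(l)}y^\alpha,\qquad v_y=\sqrt s\,(c_y^{(l)})_{l\le g},\qquad G(\alpha)=\frac1s\sum_yy^\alpha v_y=\frac{(f_l(\alpha))_{l\le g}}{\sqrt s}.$$
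Round each $y$ to a nearest tuple $\tilde y$ of $P$-th roots of unity. Define $\tilde G$ like $G$, with $\tilde y^\alpha$ in place of $y^\alpha$. On $\Omega$ we have $|y^\alpha-\tilde y^\alpha|\le\varepsilon/\sqrt r$. Since $s^{-1}\sum_y|v_y|^2=g$, this and (7) give
$$|G-\tilde G|\le\varepsilon\sqrt{g/s},\qquad\mathbb E|\tilde G|^2\ge\frac g{3s}.\tag{8}$$

Choose $y\in Y$ uniformly. Round the real coordinates of $v_y$ to adjacent integers, independently and without bias, and call the result $z$. Let $p$ be the law of $(\tilde y,z)$. Then $F_p=\tilde G/2$.

Each rounding has variance at most $1/4$. By orthonormality,
$$\mathbb E_p\langle w,x^\alpha z\rangle_{\mathbb R}^2\le\frac1s\sum_y\Big|\sum_l\overline{w_l}\,v_{y,l}\Big|^2+\frac{|w|^2}4=\frac54|w|^2 ,$$
so $p\in\mathcal C$. Since $\sum_{k\in\mathbb Z}e^{-k^2}<2$ and $\mathbb E_p|z|^2\le3g/2$,
$$D(p\|\pi)\le\mathbb E_p\log(1/\pi)\le n\log P+2g\log2+3g/2\le\kappa .$$

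Proposition 4 and (8) now give
$$\sum_i|\tilde G(a_i)|^2\ge\frac{mg}{648s}-C\Lambda R-4C_0\rho m .$$
We have $g/s\ge1/r$ and $R/g\le1+R/d$. By the choice of $\rho$, and by (6) with $C_1$ large, the right side is at least $mg/(1296s)=(2\varepsilon)^2mg/s$. The triangle inequality and (8) yield $\sum_i|G(a_i)|^2\ge\varepsilon^2mg/s$. That is,
$$\sum_i\sum_{l\le g}|f_l(a_i)|^2\ge\varepsilon^2mg .$$

*Step 4: counting.* Average the last inequality over the $g$-element subsets of an orthonormal basis of $E$. This gives
$$\sum_i\sum_{l\le d}|f_l(a_i)|^2\ge\varepsilon^2md .$$
By Bessel's inequality, each inner sum is at most $s$. So at least $\varepsilon^2md/s$ of the inner sums are nonzero. ∎

## 4. Arbitrary nodes

For $1\le s\le r$, let $\mathcal P_s$ be the variety of tuples $(x_1,\dots,x_s,c_1,\dots,c_s)$ with distinct $x_j\in(\mathbb C^*)^n$ and $c_j\in\mathbb C^*$. It is irreducible of dimension $(n+1)s$. For $\alpha\in\mathbb Z^n$ and $B\subset\{1,\dots,s\}$, define the regular functions
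$$\Phi_\alpha=\sum_{j=1}^sc_jx_j^\alpha,\qquad\Phi_{B,\alpha}=\sum_{j\in B}c_jx_j^\alpha .$$

Let $V\subset\mathcal P_s$ be closed and irreducible. Declare $j$ and $j'$ equivalent if $x_j/x_{j'}$ is constant on $V$ and equal to a torsion point. We call the equivalence classes the *blocks* of $V$. A point $a\in\mathbb Z^n$ is *visible* for $V$ if $\Phi_{B,a}$ is not identically zero on $V$ for some block $B$.

If $W\subset V$ is also closed and irreducible, each block of $W$ is a union of blocks of $V$. Consequently,
$$a\text{ visible for }W\ \Longrightarrow\ a\text{ visible for }V.\tag{9}$$

**Lemma 6.** *Let $\mathcal V$ be a finite family of such varieties, and let $a\in\mathbb Z^n$. There is $\alpha\in\mathbb Z^n$ such that $\Phi_\alpha\not\equiv0$ on every $V\in\mathcal V$ for which $a$ is visible.*

*Proof.* An irreducible complex variety is not a countable union of proper closed subsets. So on each relevant $V$ we can choose a point at which some block sum $\Phi_{B,a}$ is nonzero and all ratios of nodes from different blocks are non-torsion. Let $M$ be a common multiple of the orders of all ratios within blocks, over all these $V$.

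If $y$ is not torsion, the set $\{v\in\mathbb Z^n:y^v\text{ is a root of unity}\}$ is a subgroup of rank less than $n$. Choose $v$ outside the finitely many such subgroups that arise from ratios between different blocks at the chosen points.

At each chosen point,
$$\Phi_{a+kMv}=\sum_B\Phi_{B,a}\,z_B^k,$$
where $z_B$ is the common value of $x_j^{Mv}$ for $j\in B$. The coefficients are not all zero, and no ratio $z_B/z_{B'}$ with $B\ne B'$ is a root of unity. By the Skolem–Mahler–Lech theorem [Le], such a sequence has only finitely many zeros. Take $\alpha=a+kMv$ with $k$ large. ∎

For a block $B$ of $V$, let $E_B\subset\mathbb C^B$ be the span of the vectors $(c_j)_{j\in B}$ over all points of $V$. Put $d_B=\dim E_B\ge1$.

Fix $j_B\in B$. The ratios $y_j=x_j/x_{j_B}$ for $j\in B$ are constant, distinct torsion points. If the functional $\sum_{j\in B}c_jy_j^a$ is nonzero on $E_B$, then $a$ is visible for $V$.

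The variety $V$ injects into $\prod_B\big((\mathbb C^*)^n\times E_B\big)$, so $\dim V\le(n+1)\sum_Bd_B$. Since $\sum_B|B|\le r$, we obtain
$$\max_B\frac{d_B}{|B|}\ \ge\ \max\Big\{\frac{\dim V}{(n+1)r},\ \frac1r\Big\}.\tag{10}$$

**Proof of Theorem 1.** Let $J=\lfloor\log_2r\rfloor$. For $0\le j\le J$, take a sequence from Proposition 5 of length
$$m_j=\lceil C_2\Lambda\,(r+2^{j+1}R)\rceil,$$
where $C_2\ge C_1$ is a large absolute constant. Call this sequence *round $j$*. Concatenate the rounds in order to get $a_1,\dots,a_m$. Then $m=O(\Lambda rR)$.

Set $\mathcal V_0=\{\mathcal P_1,\dots,\mathcal P_r\}$. Given $\mathcal V_{i-1}$, apply Lemma 6 to it and $a_i$ to obtain $\alpha_i$. Let $\mathcal V_i$ be the finite family of irreducible components of the sets $V\cap\{\Phi_{\alpha_i}=0\}$, for $V\in\mathcal V_{i-1}$.

We claim that $\{\alpha_1,\dots,\alpha_m\}$ is $r$-interpolating. Suppose a nonzero sum with at most $r$ terms vanishes on this set. Following components that contain its parameter point, we get a chain
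$$V_0\supset V_1\supset\dots\supset V_m\ne\emptyset,\qquad V_i\in\mathcal V_i .$$
By construction, $\dim V_i<\dim V_{i-1}$ whenever $a_i$ is visible for $V_{i-1}$.

Let $W_j$ and $W_{j+1}$ be the members of the chain at the start and the end of round $j$. We show by induction that $\dim W_j\le(n+1)r2^{-j}$. This is clear for $j=0$.

Assume the bound for $j$. Suppose that $W_{j+1}$ has a block with $d_B/|B|\ge2^{-j-1}$. Then (6) holds for round $j$ with $s=|B|$ and $d=d_B$. The number of indices $i$ in this round with $a_i$ visible for $W_{j+1}$ is therefore at least
$$c_1m_j2^{-j-1}>(n+1)r2^{-j}.$$
By (9), the dimension drops at each of these indices. This contradicts the bound on $\dim W_j$.

So all blocks of $W_{j+1}$ have $d_B/|B|<2^{-j-1}$. Now (10) gives
$$\dim W_{j+1}<(n+1)r2^{-j-1}\qquad\text{and}\qquad2^{j+1}<r .$$
The first inequality continues the induction. The second is false for $j=J$, which proves the claim.

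A translate of an interpolating set is interpolating, so we may make all coordinates positive. Replacing $r$ by $2r$ gives the upper bound.

For the lower bound, suppose $A$ determines all sums with $r$ terms. Evaluation on $A$ is then a continuous injection from a small open subset of $\mathcal P_r$ into $\mathbb C^{|A|}$. Invariance of domain gives $|A|\ge(n+1)r$. ∎

The next corollary translates the result into the settings of [KRO] and [Sa].

**Corollary 7.**

(a) *There is $A\subset\mathbb N^n$ of size $O(nr\log(2r)\log(2nr))$ with the following property. For every sum $f$ with at most $r$ terms, the polynomials in the kernel of $H=(f(a+b))_{a,b\in A}$ have exactly the nodes of $f$ as their common zeros in $(\mathbb C^*)^n$.*

(b) *For fixed $n$, there are $O_n(r\log^2(2r))$ monomials that interpolate arbitrary data at any $r$ points of $\mathbb C^n$.*

*Proof.* (a) Take $A$ to be $(r+1)$-interpolating. Then $H=X^{\mathsf T}\operatorname{diag}(c)X$, where $X=(x_j^a)$ has full row rank. So $\ker H$ consists of the polynomials supported on $A$ that vanish at the nodes. For any other point of $(\mathbb C^*)^n$, one of these polynomials is nonzero there.

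(b) For each $I\subset\{1,\dots,n\}$ take an $r$-interpolating set $A_I\subset\mathbb Z_{>0}^I$, extended by zero coordinates, with $A_\emptyset=\{0\}$. Let $f$ be a nonzero sum of at most $r$ terms with nodes in $\mathbb C^n$, where $0^0=1$. Choose $\alpha\in\mathbb N^n$ with $f(\alpha)\neq0$, and let $I$ be the support of $\alpha$. On vectors with support exactly $I$, the function $f$ agrees with a nonzero sum of at most $r$ terms with nodes in $(\mathbb C^*)^I$. So $f$ does not vanish on $A_I$, and $\bigcup_IA_I$ works. ∎

## 5. Noisy recovery

For a finitely supported $f:\mathbb Z\to\mathbb C$, write $\hat f(\theta)=\sum_zf(z)e(-\theta z)$. Let $\|\cdot\|_I$ denote the $\ell^2$ norm on $I$. For an interval $I$ of $\ell$ integers, put $I^*=I+\{-\ell+1,\dots,\ell-1\}$.

**Lemma 8.** *Let $b\ge1$ be an integer, let $\ell=|I|\ge2b$, and let $3\ell\le M<6\ell$. There is a window $\omega:\mathbb Z\to[0,1]$, equal to $1$ on $I$ and supported in $I^*$, with the following property. If $f$ has Hankel rank at most $r$ on $I^*$, then*
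$$|\widehat{\omega f}(j/M)|\le2r\ell\,2^{-b}\|f\|_{I^*}$$
*for all but at most $100rb$ residues $j$ modulo $M$. Each value of $\omega$ can be computed in $O(b^2)$ operations.*

*Proof.* Put $w=\lfloor\ell/(2b)\rfloor$, so that $w\ge\ell/(4b)$. Let $u$ be the $b$-fold convolution of the uniform distribution on $\{0,\dots,w-1\}$. It is supported in $[0,\ell/2)$. Moreover $|\hat u|\le1$, and
$$|\hat u(\theta)|\le(2w|\theta|_{\mathbb T})^{-b}\le2^{-b}\qquad\text{if }|\theta|_{\mathbb T}\ge1/w .$$

Put $J=I-\{0,\dots,\ell-1\}$, $v=1_J*u$ and $\omega=u*v$. Then $|\hat v|\le2\ell|\hat u|$. Also $\omega(z)=\Pr(z-S\in J)$, where $S$ has law $u*u$. This gives the stated range, support and values of $\omega$. The window can be evaluated using
$$\Pr(S\le t)=w^{-2b}\sum_{0\le j\le\min(2b,\,t/w)}(-1)^j\binom{2b}j\binom{t-jw+2b}{2b}.$$

Consider the kernel
$$T(\xi,\eta)=\sum_{x,y}f(x+y)\,u(x)v(y)\,e(-\xi x-\eta y).$$
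It factors through a Hankel matrix of $f$, so every matrix $(T(\xi_i,\xi_j))$ has rank at most $r$. On the diagonal, $T(\xi,\xi)=\widehat{\omega f}(\xi)$.

With $f_*=f1_{I^*}$, Fourier inversion gives
$$T(\xi,\eta)=\int_0^1\hat f_*(\theta)\,\hat u(\xi-\theta)\,\hat v(\eta-\theta)\,d\theta .$$
If $|\xi-\eta|_{\mathbb T}\ge2/w$, then every $\theta$ is at distance at least $1/w$ from $\xi$ or from $\eta$. Hence
$$|T(\xi,\eta)|\le2\ell\,2^{-b}\int_0^1|\hat f_*|\le\beta,\qquad\text{where }\beta=2\ell\,2^{-b}\|f\|_{I^*}.$$

Suppose there were $r+1$ frequencies at mutual distance at least $2/w$, each with $|T(\xi,\xi)|>r\beta$. They would give a strictly diagonally dominant matrix of order $r+1$. Such a matrix is invertible, which contradicts the rank bound.

The set $\{\xi:|\widehat{\omega f}(\xi)|>r\beta\}$ is therefore covered by $r$ arcs of length $4/w$. These arcs contain at most $r(4M/w+1)\le100rb$ of the points $j/M$. ∎

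We use the sparse Fourier transform of Hassanieh, Indyk, Katabi and Price [HIKP] in the following form. Let $M$ be a power of two and $z\in\mathbb C^M$. Let $\sigma_s(z)$ be the $\ell^2$ distance from $z$ to the set of linear combinations of $s$ characters of $\mathbb Z/M$. Their nonadaptive algorithm uses $O(s\log M\log(M/\tau))$ queries and operations. With probability at least $2/3$, it returns the nonzero Fourier coefficients of a vector $P$ with
$$\|P-z\|_2\le2\sigma_s(z)+\tau\|z\|_2 .$$

The failure probability can be reduced to $\nu$ by making $O(\log(1/\nu))$ independent runs. Select the output that is the centre of the smallest ball containing a majority of the outputs. This at most triples the error bound.

**Proof of Theorem 2.** Partition $[1,\lceil N/2\rceil]$ by intersecting it with $\{1\}$ and with the two halves of each $[2^j,2^{j+1})$, $j\ge1$. Partition the rest of $[1,N]$ in the same way, counting down from $N$.

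There are $O(\log N)$ intervals $I$, and each $I^*$ lies in $[1,N]$. A left-hand interval at scale $j$ has $I^*\subset(2^{j-1},2^{j+2})$, and symmetrically on the right. So each point lies in $O(1)$ of the sets $I^*$.

Put $\tau=c\delta$, $b=\lceil\log_2(2rN/\tau)\rceil$ and $s=100rb$. If $|I|\le s$, read $y$ on $I$ and set $\tilde f=y$ there.

Otherwise, choose a power of two $M\in[3|I|,6|I|)$ and take the window $\omega$ of Lemma 8. Regard $z=\omega y$ as a vector on $M$ consecutive integers containing $I^*$. Lemma 8 and Parseval's identity give $\sigma_s(\omega f)\le\tau\|f\|_{I^*}$. Hence
$$\sigma_s(z)\le\|y-f\|_{I^*}+\tau\|f\|_{I^*}.$$
Run the sparse Fourier transform on $z$ with failure probability $c/\log N$, and set $\tilde f=P$ on $I$. Since $\omega=1$ on $I$, a successful run gives
$$\|\tilde f-f\|_I\le C\big(\|y-f\|_{I^*}+\tau\|f\|_{I^*}\big).$$

With probability at least $0.99$, this holds for all intervals. Squaring, summing and using the bounded overlap proves the error bound.

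There are $O(\log^2N)$ runs in total, each making $O(r\log^3(N/\delta))$ queries. Evaluating $\omega$ costs $O(b^2)$ operations per query. This gives the stated complexity. ∎

**Proof of Corollary 3.** We may assume $r\ge2$. Write $\|\cdot\|$ for the $L^2[-1,1]$ norm. We first bound $g'$.

Erdélyi's Nikolskii inequality [Er] gives $|g(t)|\le Cr\|g\|$ for $|t|\le1$. Zhang [Zh, Theorem 1.1] proved that $|g(t)|\le Cr\,e^{4r\operatorname{arcosh}|t|}\|g\|$ for $|t|\ge1$. Fix $t_0\in[-1,1]$ and put
$$h(t)=g(t)\left(\frac{\sin(r^2(t-t_0))}{r^2(t-t_0)}\right)^{4r}.$$

Let $u=|t-t_0|$. If $u\le4/r^2$, then $\operatorname{arcosh}(1+u)\le\sqrt{2u}\le3/r$. If $u>4/r^2$, then $e^{\operatorname{arcosh}(1+u)}\le2+2u\le r^2u$. In both cases $|h(t)|\le Cr\|g\|$.

The function $h$ has exponential type at most $F+4r^3$. Bernstein's inequality therefore gives
$$|g'(t_0)|=|h'(t_0)|\le Cr(F+r^3)\|g\|.$$

Divide $[-1,1]$ into $N=\lceil C'r(F+r^3)/\sqrt\delta\,\rceil$ equal cells, with $C'$ large. Choose $\theta\in[0,1)$ uniformly and set $t_a=-1+2(a-1+\theta)/N$. The sequence $f(a)=g(t_a)$ has Hankel rank at most $r$. By the derivative bound, the step function with these values is within $\sqrt\delta\,\|g\|/10$ of $g$. Moreover,
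$$\mathbb E\,\frac2N\sum_a|y(t_a)-g(t_a)|^2=\|y-g\|^2 .$$
By Markov's inequality, this sampled error is at most $20\|y-g\|^2$ with probability at least $0.95$.

Apply Theorem 2 to $(y(t_a))_a$ with accuracy $\delta/10$, and let $\tilde g$ be the step function with values $\tilde f$. The triangle inequality gives the claim. ∎

## 6. Limitations

Theorem 1 is an existence result. Its proof gives no useful bound on the coordinates of $A$, and no efficient decoder from the values on $A$ alone. It does not improve on the hyperbolic cross for $n\le3$. In particular, it leaves open whether $O(r)$ points suffice for $n=2$ [DKP].

Theorem 2 is univariate. Like the earlier gap-free algorithms, it approximates the signal and not the individual frequencies, which are not stably identifiable without a gap.
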